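\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{M^{m\times n}}
\newcommand{\om}{\Omega}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{A short proof of metastability\\ for incompatible sets of gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ball and James proved that a phase whose gradients are incompatible with those of a slightly more favourable phase locally minimizes the elastic energy in $L^1$, even among gradient Young measures. We give a short proof of their theorem in its full generality. It rests on one lemma, proved by gluing two maps across a thin slab: on a ball, two nearby maps with gradients close to the wells must have the same majority phase. Applied to a single map, the lemma gives the transition layer estimate through the maximal inequality. Applied to a competitor and the parent phase, it gives local minimality. No use is made of quasiconvexity.
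\end{abstract}

\section{Introduction}

A crystal can remain in its parent phase after a product phase has become energetically preferable. Ball \& James \cite{BJ} showed that bulk elasticity alone can account for this when the two phases do not fit together geometrically. Our purpose is to give a simpler proof of their result.

The simplest instance concerns the functional
\[
I(y)=\int_\om W(Dy(x))\,dx,\qquad y:\om\subset\R^n\to\R^m,
\]
where $W$ has two wells, at matrices $A_1$ and $A_2$ with $\rank(A_1-A_2)>1$. If the well at $A_2$ is only slightly the deeper, then $y^*(x)=A_1x$ minimizes $I$ in an $L^1$ neighbourhood of $y^*$. The general metastability theorem \cite[Theorem 21]{BJ}, which is Theorem \ref{meta} below, replaces the two matrices by incompatible compact sets $K_1,K_2$, allows both $y^*$ and its competitors to be microstructures, and specifies how the constants depend on the domain.

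There are two things to prove. First, the transition layer must cost at least a fixed multiple of the volume of the minority phase. Second, a competitor of low energy that is close to $y^*$ in $L^1$ cannot have the parent phase as its minority phase. In \cite{BJ} these are separate arguments. The first uses compactness over a varying family of convex sets, and is extended to Young measures by means of generating sequences with equi-integrable $p$th powers. The second is another compactness argument, this time for sequences of Young measures. It needs a closure theorem of Sychev \cite{Sy}, and the disjointness of the quasiconvex hulls of neighbourhoods of $K_1$ and $K_2$. That disjointness is itself deduced from the first step and the theory of Kinderlehrer \& Pedregal \cite{KP91,KP94}.

We obtain both facts from one statement about two maps on a ball, Lemma \ref{glue}. If the maps are close in $L^1$ but lie in different phases, we use one on each half of the ball and interpolate across a thin slab. The result has almost no transition layer, which incompatibility forbids. When the two maps coincide, the lemma says that a ball half filled by the product phase carries a definite amount of layer energy. We then move a ball from a point of the product phase to a fixed reference ball, and stop when it is half filled. Unless the total layer energy is already large, this shows that the maximal function of the layer energy is large at the starting point, and the maximal inequality gives the required bound. Since we measure the layer by a continuous function of linear growth, the bound passes to Young measures along any generating sequence.

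The idea of moving and rescaling a set until it is shared between the phases, and then applying a covering theorem, is due to Ball \& James. Our maximal function argument is a version of it. De Lellis \& Sz\'ekelyhidi \cite{DS} used the same idea in their short proof of the two-well rigidity estimate of Chaudhuri \& M\"uller \cite{CM}, and Corica \& Spadaro \cite{CS} have extended that proof to fields with nonzero curl. These rigidity estimates, stated for Lipschitz domains, correspond to the first of the two steps above and do not address the second. Maximal functions of the distance to the wells also appear in the rigidity theory of Borken \cite{Bo}, and interpolation by a cut-off is a standard device. What we add is the two-map lemma and the reduction of the whole theorem to it. For the earlier history, beginning with Kohn \& Sternberg \cite{KS}, we refer to \cite{BJ}.

Section \ref{prelim} recalls the general tools we need and describes the admissible domains. The gluing lemma is proved in Section \ref{inc}, the transition layer estimate in Section \ref{layer}, and the metastability theorem in Section \ref{metasec}. Section \ref{persp} comments on the scope of the argument. No result of \cite{BJ} is used in the proofs.

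\section{Technical preliminaries}\label{prelim}

Throughout, $\om\subset\R^n$ is a bounded domain and $\M$ is the space of real $m\times n$ matrices. We write $|G|$ for the Lebesgue measure of $G\subset\R^n$, $\fint_G$ for the average over $G$, and $\omega_n=|B(0,1)|$. Balls are open. The maps considered belong to $W^{1,1}_{\rm loc}(\om;\R^m)$ and have gradients in $L^1(\om)$, so they belong to $W^{1,1}(B;\R^m)$ for every ball $B\subset\om$. Constants may depend on $m$ and $n$ without mention.

\subsection{Gradient Young measures}

Let $1<p\le\infty$, and let $Du_j$ be bounded in $L^p(\om;\M)$. By the fundamental theorem on Young measures \cite{Ba}, there are a subsequence and a measurable family $\nu=(\nu_x)_{x\in\om}$ of probability measures on $\M$ such that
\begin{equation}\label{ym}
f(Du_j)\rightharpoonup\langle\nu_x,f\rangle:=\int_{\M}f\,d\nu_x\quad\text{in }L^1(\om)
\end{equation}
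for every continuous $f$ of at most linear growth. Such a family is called an \emph{$L^p$ gradient Young measure}, generated by $Du_j$. In particular $Du_j$ converges weakly to the centre of mass $\bar\nu_x$. Approximating the characteristic function of an open set $U\subset\M$ from below by continuous functions, we also have
\begin{equation}\label{open}
\int_\om\nu_x(U)\,dx\le\liminf_{j\to\infty}|\{x\in\om:Du_j(x)\in U\}|.
\end{equation}

\subsection{Truncation and the maximal function}

We use Lipschitz truncation in the following form \cite[Proposition A.1, with $p=1$]{FJM}. If $B$ is the unit ball, $u\in W^{1,1}(B;\R^m)$ and $\lambda>0$, there is a Lipschitz map $\tilde u$ with
\begin{equation}\label{trunc}
\|D\tilde u\|_{L^\infty(B)}\le c\lambda,\qquad
\int_B|D\tilde u-Du|\,dx\le c\int_{\{|Du|>\lambda\}}|Du|\,dx,
\end{equation}
where $c=c(m,n)$. We also use the Hardy--Littlewood inequality \cite[Theorem 7.4]{Ru}: if $f\in L^1(\R^n)$ and $Mf(x)=\sup_{s>0}\fint_{B(x,s)}|f|$, then
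\begin{equation}\label{HL}
|\{Mf>\lambda\}|\le 3^n\lambda^{-1}\|f\|_{L^1}\qquad\text{for all }\lambda>0.
\end{equation}

\subsection{Moving a ball through the domain}\label{geom}

Let $C\subset\R^n$ be bounded, open and convex, with inradius $r$, circumradius $R$ and eccentricity $E(C)=\sqrt{1-r^2/R^2}$. The following definition is from \cite{BJ}.

\begin{defn}
The domain $\om$ is \emph{$C$-connected} if it is covered by a family $\mathcal C$ of subsets of the form $\xi+QC$, with $\xi\in\R^n$ and $Q\in SO(n)$, any two of which are joined by a continuous rigid motion $\xi(s)+Q(s)C$ that stays inside $\om$.
\end{defn}

Given such a domain, we fix $C_0\in\mathcal C$ and a \emph{reference ball} $B_0\subset C_0$ of radius $r$. We put
\begin{equation}\label{kappa}
\kappa=(r/R)^n=(1-E(C)^2)^{n/2},\qquad\text{so that}\quad |B_0|\ge\kappa|C|.
\end{equation}

\begin{lem}\label{balls}
For each $x\in\om$ there are balls $B_t\subset\om$, $0<t\le2$, with centre and radius continuous in $t$, such that $B_2=B_0$, the radius of $B_t$ is $r\min(t,1)$, and $B_t\subset B(x,2tR)$ for $t\le1$.
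\end{lem}

\begin{proof}
Choose $C_x\in\mathcal C$ containing $x$, and a ball $B_1\subset C_x$ of radius $r$. For $t\le 1$ let $B_t=(1-t)x+tB_1$. This ball lies in $C_x$ by convexity, and in $B(x,2tR)$ because $C_x$ has diameter at most $2R$. For $1\le t\le2$, carry $B_1$ along a rigid motion from $C_x$ to $C_0$, and then translate it to $B_0$ inside the convex set $C_0$.
\end{proof}

\section{Incompatible sets}\label{inc}

\begin{defn}[\cite{BJ}]
Disjoint nonempty compact sets $K_1,K_2\subset\M$ are \emph{incompatible} if, for every $L^\infty$ gradient Young measure $\nu$ on $\om$ with $\supp\nu_x\subset K_1\cup K_2$ a.e., there is one index $i$ such that $\supp\nu_x\subset K_i$ a.e.
\end{defn}

The same property then holds on any other bounded domain. Indeed, each point of that domain lies in a small scaled translate of $\om$, on which the definition determines an index $i$. The index is locally constant, and hence constant.

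From now on $K_1,K_2$ are incompatible. We write
\[
d_i(A)=\dist(A,K_i),\qquad d=\min(d_1,d_2),\qquad N_\ep(K_i)=\{d_i\le\ep\},
\]
and set $\rho=\frac12\dist(K_1,K_2)$ and $L=\max\{|A|:A\in K_1\cup K_2\}$. Thus
\begin{equation}\label{elem}
|A|\le d(A)+L,\qquad d_i(A)\le|A|+L,\qquad d_1(A)+d_2(A)\ge2\rho.
\end{equation}
We represent the product phase by the open set $U=\{d_2<d_1\}$, and denote its volume fraction in a ball $B$ by
\[
\theta(u,B)=\frac{|\{x\in B:Du(x)\in U\}|}{|B|}.
\]
By \eqref{elem}, $d_1\ge\rho$ on $U$ and $d_2\ge\rho$ outside $U$. In particular, if $\ep<\rho$ then $U$ contains $N_\ep(K_2)$ and does not meet $N_\ep(K_1)$.

We first restate the definition in terms of sequences. This use of truncation is standard and goes back to Zhang \cite{Zh}.

\begin{lem}\label{seq}
Let $B$ be the unit ball, and let $u_j\in W^{1,1}(B;\R^m)$ satisfy $d(Du_j)\to0$ in $L^1(B)$. Then, for some $i\in\{1,2\}$ and along a subsequence, $d_i(Du_j)\to0$ in $L^1(B)$.
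\end{lem}

\begin{proof}
We have $|A|\le2d(A)$ when $|A|>2L$. So \eqref{trunc} with $\lambda=2L$ allows us to assume that $Du_j$ is bounded in $L^\infty$. A subsequence generates a gradient Young measure $\nu$, and $\int_B\langle\nu_x,d\rangle\,dx=0$ by \eqref{ym}. Hence $\nu$ is supported in $K_1\cup K_2$, and therefore in a single $K_i$. Now apply \eqref{ym} to $d_i$.
\end{proof}

\begin{lem}[Gluing lemma]\label{glue}
There is $\ep_0\in(0,\rho]$, depending only on $K_1,K_2$, with the following property. If $B$ is a ball of radius $s$, and $u,v\in W^{1,1}(B;\R^m)$ satisfy $\theta(u,B)\ge\frac12\ge\theta(v,B)$, then
\[
\fint_B\Big(d(Du)+d(Dv)+\frac{|u-v|}{s}\Big)dx\ge4\ep_0.
\]
\end{lem}

\begin{proof}
By scaling we may take $B$ to be the unit ball. If the lemma fails, there are $u_j,v_j$ with $\theta(u_j,B)\ge\frac12\ge\theta(v_j,B)$ such that $d(Du_j)$, $d(Dv_j)$ and $u_j-v_j$ tend to zero in $L^1(B)$. Both $\fint_Bd_1(Du_j)$ and $\fint_Bd_2(Dv_j)$ are at least $\rho/2$. So Lemma \ref{seq} gives a subsequence along which
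\[
d_2(Du_j)\to0,\qquad d_1(Dv_j)\to0\qquad\text{in }L^1(B).
\]
Choose $h_j\to0+$ with $\|u_j-v_j\|_{L^1}/h_j\to0$, and define
\[
w_j=\varphi_ju_j+(1-\varphi_j)v_j,\qquad \varphi_j(x)=\min\big(1,\max(0,x_1/h_j)\big).
\]
Then $w_j=v_j$ for $x_1\le0$ and $w_j=u_j$ for $x_1\ge h_j$. In the slab $S_j=B\cap\{0<x_1<h_j\}$,
\[
|Dw_j|\le 2L+d(Du_j)+d(Dv_j)+|u_j-v_j|/h_j,
\]
so that $\int_{S_j}(L+|Dw_j|)\,dx\to0$. It follows from \eqref{elem} that
\[
\int_{B\cap\{x_1<0\}}d_1(Dw_j)\,dx\to0,\qquad \int_{B\cap\{x_1>0\}}d_2(Dw_j)\,dx\to0.
\]
Thus $d(Dw_j)\to0$ in $L^1(B)$. But $d_1+d_2\ge2\rho$, so $\liminf_j\fint_Bd_i(Dw_j)\,dx\ge\rho$ for both $i=1$ and $i=2$. This contradicts Lemma \ref{seq}.
\end{proof}

We fix $\ep_0$ small enough to serve for both orderings of the pair $K_1,K_2$.

\section{The transition layer estimate}\label{layer}

Let $\om$ be $C$-connected and let $0\le\ep<\ep_0$. The transition layer consists of the points where the gradient lies in $T_\ep=\M\setminus(N_\ep(K_1)\cup N_\ep(K_2))$. We measure it by the function
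\[
g(A)=\max(d(A)-\ep,0),
\]
which is continuous, has linear growth, and is positive exactly on $T_\ep$. Set
\begin{equation}\label{gamma}
\gamma_0=6^{-n}\kappa\,\ep_0\,\frac{|C|}{|\om|}.
\end{equation}

\begin{thm}\label{trans}
For $1<p<\infty$, every $L^p$ gradient Young measure $\nu$ on $\om$ satisfies
\begin{equation}\label{transest}
\int_\om\langle\nu_x,g\rangle\,dx\ge\gamma_0\min_{i=1,2}\int_\om\nu_x(N_\ep(K_i))\,dx.
\end{equation}
\end{thm}

\begin{rem}\label{remtrans}
Since $g(A)\le(1+L)(1+|A|^p)$ on $T_\ep$, we obtain
\[
\int_\om\int_{T_\ep}(1+|A|^p)\,d\nu_x(A)\,dx\ge\frac{\gamma_0}{1+L}\min_{i=1,2}\int_\om\nu_x(N_\ep(K_i))\,dx.
\]
This is the estimate of \cite[Theorem 17]{BJ}, and for $\nu_x=\delta_{Dy(x)}$ that of \cite[Theorem 14]{BJ}. The versions for several wells follow on applying it to each well and the union of the others. Conversely, such an estimate forces the disjoint sets $N_\ep(K_1),N_\ep(K_2)$, and hence $K_1,K_2$, to be incompatible, because its left-hand side vanishes for measures supported in their union.
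\end{rem}

Both Theorem \ref{trans} and the metastability theorem come from the next proposition.

\begin{prop}\label{key}
Let $u:\om\to\R^m$ satisfy one of the following conditions:
\begin{enumerate}
\item[\rm(a)] $\theta(u,B_0)\le\frac12$;
\item[\rm(b)] there is $v\in W^{1,1}(B_0;\R^m)$ with $\theta(v,B_0)\le\frac12$ and $\fint_{B_0}\big(g(Dv)+|u-v|/r\big)\,dx\le\ep_0$.
\end{enumerate}
Then
\begin{equation}\label{keyest}
\int_\om g(Du)\,dx\ge\gamma_0\,|\{x\in\om:Du(x)\in U\}|.
\end{equation}
\end{prop}

\begin{proof}
Let $P=\{x\in\om:Du(x)\in U\}$, and let $f=g(Du)$, extended by zero outside $\om$. By \eqref{kappa} we have $\ep_0|B_0|\ge\gamma_0|\om|$, so we may assume that
\begin{equation}\label{small}
\int_\om f\,dx<\ep_0|B_0|.
\end{equation}
We will use the inequality $d\le g+\ep<g+\ep_0$. If (b) holds, this inequality and \eqref{small} give
\[
\fint_{B_0}\Big(d(Du)+d(Dv)+\frac{|u-v|}{r}\Big)dx<4\ep_0,
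\]
and so $\theta(u,B_0)<\frac12$ by Lemma \ref{glue}. Thus (a) holds in either case.

Let $x\in P$ be a density point of $P$, and let $B_t$ be the balls of Lemma \ref{balls}. For $t\le1$ the ball $B_t$ occupies the fixed fraction $2^{-n}\kappa$ of $B(x,2tR)$, so $\theta(u,B_t)\to1$ as $t\to0$. Also $\theta(u,B_t)$ is continuous in $t$, and is at most $\frac12$ at $t=2$. Hence $\theta(u,B_t)=\frac12$ for some $t$. Lemma \ref{glue} with $v=u$ gives $\fint_{B_t}d(Du)\,dx\ge2\ep_0$, and therefore
\[
\fint_{B_t}f\,dx>\ep_0.
\]
By \eqref{small}, $B_t$ is smaller than $B_0$. So $t<1$ and $B_t\subset B(x,2tR)$, whence $Mf(x)>2^{-n}\kappa\ep_0$. This holds for a.e.\ $x\in P$, and \eqref{HL} yields
\[
|P|\le\frac{6^n}{\kappa\ep_0}\int_\om f\,dx\le\frac1{\gamma_0}\int_\om f\,dx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Let $Du_j$ generate $\nu$. The sets $\{d_2<d_1\}$ and $\{d_1<d_2\}$ are disjoint, so $Du_j$ lies in one of them on at most half of $B_0$. After passing to a subsequence, and interchanging $K_1$ and $K_2$ if necessary, every $u_j$ satisfies (a). Let $j\to\infty$ in \eqref{keyest}, using \eqref{ym}, \eqref{open} and $N_\ep(K_2)\subset U$.
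\end{proof}

\section{Local minimizers and metastability}\label{metasec}

Let $K_1,K_2$ be incompatible, let $\om$ be $C$-connected, and fix $\ep$ with $0\le\ep<\ep_0$. We make the following hypotheses on the energy density.
\begin{enumerate}
\item[(H1)] $W:\M\to\R\cup\{+\infty\}$ is lower semicontinuous.
\item[(H2)] $W(A)\ge c_0+c_1|A|^p$ for all $A$, where $c_0\in\R$, $c_1>0$ and $1<p<\infty$.
\item[(H3)] $W\ge0$ on $N_\ep(K_1)$.
\item[(H4)] $W\ge-\delta$ on $N_\ep(K_2)$, where $\delta>0$.
\item[(H5)] $W\ge\alpha$ on $T_\ep$, where $\alpha>0$.
\end{enumerate}
These are the hypotheses of \cite{BJ}, except that we do not require $W$ to vanish somewhere in $N_{\ep/2}(K_1)$. The energy of a gradient Young measure is
\[
I(\nu)=\int_\om\langle\nu_x,W\rangle\,dx\in\R\cup\{+\infty\}.
\]
The parent phase is represented by $Z=\{A\in N_\ep(K_1):W(A)=0\}$, which is closed by (H1) and (H3). Define
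\[
k=\Big(\frac1{c_1}+\frac{1+L+|c_0|/c_1}{\alpha}\Big)^{-1},\qquad
\delta_0=k\gamma_0,\qquad
\sigma=\ep_0\,\omega_n^{-1/n}(\kappa|C|)^{(n+1)/n}.
\]
Thus $\delta_0$ depends only on $K_1,K_2,E(C),|C|/|\om|,c_0,c_1$ and $\alpha$, while $\sigma$ depends only on $K_1,K_2,E(C),|C|/|\om|$ and $|\om|$.

\begin{thm}\label{meta}
Let $W$ satisfy {\rm(H1)--(H5)} with $\delta<\delta_0$. Let $\nu^*$ be an $L^p$ gradient Young measure with $\supp\nu^*_x\subset Z$ and $\bar\nu^*_x=Dy^*(x)$ a.e., where $y^*\in W^{1,p}(\om;\R^m)$. If $\nu$ is an $L^p$ gradient Young measure with $\bar\nu_x=Dy(x)$ a.e.\ and
\[
\|y-y^*\|_{L^1(\om;\R^m)}<\sigma,
\]
then $I(\nu)\ge I(\nu^*)$. Equality holds only if $\supp\nu_x\subset Z$ for a.e.\ $x\in\om$.
\end{thm}

\begin{proof}
Let $Du_j$ and $Dv_j$ generate $\nu$ and $\nu^*$. Add constants so that $u_j$ and $v_j$ have the same averages over $B_0$ as $y$ and $y^*$ respectively. By the Poincar\'e inequality and Rellich's theorem on $B_0$, we have $u_j\to y$ and $v_j\to y^*$ in $L^1(B_0)$.

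The function $\max(d_1-\ep,0)$ vanishes on the support of $\nu^*_x$, is at least $g$ everywhere, and is at least $\rho-\ep>0$ on $U$. Applying \eqref{ym} to it shows that $g(Dv_j)\to0$ in $L^1$ and $\theta(v_j,B_0)\to0$. Also $\sigma\le\ep_0r|B_0|$ by \eqref{kappa}, so that
\[
\lim_{j\to\infty}\fint_{B_0}\Big(g(Dv_j)+\frac{|u_j-v_j|}{r}\Big)dx=\frac{\|y-y^*\|_{L^1(B_0)}}{r|B_0|}<\ep_0.
\]
Hence $u_j$ satisfies condition (b) of Proposition \ref{key} for large $j$. Letting $j\to\infty$ in \eqref{keyest}, we obtain from \eqref{ym} and \eqref{open} that
\begin{equation}\label{G}
G:=\int_\om\langle\nu_x,g\rangle\,dx\ge\gamma_0\int_\om\nu_x(U)\,dx.
\end{equation}

For $A\in T_\ep$, (H2) and (H5) give
\[
g(A)\le 1+L+|A|^p\le1+L+\frac{|c_0|+W(A)}{c_1}\le\frac{W(A)}{k}.
\]
Outside $T_\ep$ we have $g=0$, and (H3) or (H4) applies. Since $N_\ep(K_2)\subset U$, it follows that $W\ge kg-\delta\chi_U$ on all of $\M$. As $I(\nu^*)=0$, we conclude from \eqref{G} that
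\[
I(\nu)-I(\nu^*)\ge kG-\delta\int_\om\nu_x(U)\,dx\ge\frac{\delta_0-\delta}{\gamma_0}\,G\ge0.
\]

If $I(\nu)=I(\nu^*)$ then $G=0$, and by \eqref{G} we have $\nu_x(T_\ep)=\nu_x(U)=0$ a.e. So $\nu_x$ is concentrated on $N_\ep(K_1)$, where $W\ge0$. Since $I(\nu)=0$, it is concentrated on the closed set $Z$ for a.e.\ $x$.
\end{proof}

\begin{rem}
Nothing is lost through our particular choice of $\ep_0$. Suppose only that $N_\ep(K_1)$ and $N_\ep(K_2)$ are incompatible. This is so for every $\ep$ admitted in \cite{BJ}, by the last sentence of Remark \ref{remtrans}. Apply Theorem \ref{meta} with these two sets in place of $K_1,K_2$ and with $0$ in place of $\ep$. The hypotheses (H1)--(H5) and the conclusion are unchanged, and $\delta_0,\sigma$ now depend also on $\ep$, as they do in \cite{BJ}.
\end{rem}

\section{Perspective}\label{persp}

The proof gives slightly more than the original theorem. The threshold $\ep_0$ is independent of $p$ and of the domain, and the competitor need only be close to $y^*$ on the reference ball $B_0$. All the constants are explicit in terms of $\ep_0$. As in \cite{BJ}, that number comes from an argument by contradiction, and we have no general estimate for it.

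The domain enters only through the moving balls, and so the results extend to John domains. Suppose there are $x_0\in\om$ and $c\in(0,1)$ such that every $x\in\om$ is joined to $x_0$ by a curve $\xi:[0,\ell]\to\om$, parametrized by arc length from $x$, with $\dist(\xi(s),\partial\om)\ge cs$. Let $r=\dist(x_0,\partial\om)$ and $B_0=B(x_0,r)$. In place of Lemma \ref{balls}, use the balls $B(\xi(s),cs)$, followed by concentric balls growing from $B(x_0,c\ell)$ to $B_0$. A ball of radius $a$ in this family lies in $B(x,(1+1/c)a)$. The proofs of Proposition \ref{key} and of Theorems \ref{trans} and \ref{meta} therefore apply with
\[
\gamma_0=\ep_0\min\big((3+3/c)^{-n},\,|B_0|/|\om|\big),\qquad\sigma=\ep_0r|B_0|.
\]
Some condition on the domain is necessary, as the rooms and passages example in \cite[Section 4]{BJ} shows.

\end{document}
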